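# The fundamental theorems for quantum orthogonal and symplectic groups at arbitrary q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer, Zhang and Zhang proved that, for generic $q$, the invariants of a quantum orthogonal or symplectic group in $S_q(V)^{\otimes m}$ are generated in degree two. We determine exactly when this remains true over a commutative ring, and in all those cases we give a complete presentation of the invariant algebra. There is no restriction for $Sp_N$. For $O_N$, under the analogue of the usual exclusion of characteristic two, the theorem holds for all $m$ if and only if $1+q^j$ is invertible for $j=N,N-2,\dots\ (j\ge0)$. The same condition governs Schur–Weyl duality with the Birman–Murakami–Wenzl algebra, which therefore fails at some complex roots of unity.

## 1. Introduction

Let $G$ be $Sp_N$ ($N=2n\ge2$) or $O_N$ ($N\ge 3$, $n=\lfloor N/2\rfloor$). Let $V$ be the natural module of its quantum group, and let $A_m=S_q(V)^{\otimes m}$ be the braided tensor power of the braided symmetric algebra.

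### Previous results

- Lehrer, Zhang and Zhang [LZZ] proved the first fundamental theorem over $\mathbb C(q^{1/2})$: the invariant algebra $A_m^G$ is generated by quadratic elements $\Psi_{ij}$. They found commutation relations and left the second fundamental theorem open.
- In type A, Y. Zhang [Zh] proved both theorems for $\mathfrak{gl}_{m|n}$ at generic $q$, and Goodearl, Lenagan and Rigal [GLR] treated coinvariants over any field. Strickland [St] proved symplectic theorems for a differently constructed algebra. H. Hu and R. Zhang [HZ] treated $G_2$ at generic $q$.
- For tensor powers of $V$, generators and relations are known at generic $q$ [LZ, BW]. For $Sp_N$ they are known for all $q$, by J. Hu [Hu] and Hu–Xiao [HX].
- For $O_N$ they are known at $q=1$ in characteristic not two [DP, BEG]. At roots of unity, Schur–Weyl duality has been established in large rank [RS]. Bowman, Enyang and Goodman [BEG] single out the integral quantum orthogonal case as untreated, because suitable quantum minors were not available.

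### Results

Let $\Bbbk$ be a commutative ring and $t\in\Bbbk^\times$. Put $q=t^2$ if $N$ is odd and $q=t$ otherwise, and put $z=q-q^{-1}$. We use Lusztig's quantum group $U$ with divided powers.

**Standing assumption for $O_N$.** The element $2$ is invertible if $N$ is even, and $1+q$ is invertible if $N$ is odd. At $q=1$ this is the usual exclusion of characteristic two.

Call $(\Bbbk,q)$ **good** if $G=Sp_N$, or if $G=O_N$ and
$$1+q^j\in\Bbbk^\times\qquad\text{for all } 0\le j\le N,\quad j\equiv N \pmod 2. \tag{$*$}$$

For good $(\Bbbk,q)$, let $\mathcal P_m$ be the following algebra with generators $\psi_{ij}$, $1\le i\le j\le m$. For $Sp_N$, set $\psi_{ii}=0$ and $\gamma=0$. For $O_N$, the $\psi_{ii}$ are central and $\gamma=z/(1+q^{2-N})$. The remaining relations, for $i<j<k$ and $i<j<k<l$ respectively, are
$$
\begin{aligned}
\psi_{jk}\psi_{ij}&=q^{-1}\psi_{ij}\psi_{jk}+\gamma\,\psi_{jj}\psi_{ik},\\
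\psi_{ij}\psi_{ik}&=q^{-1}\psi_{ik}\psi_{ij}+\gamma\,\psi_{ii}\psi_{jk},\\
\psi_{ik}\psi_{jk}&=q^{-1}\psi_{jk}\psi_{ik}+\gamma\,\psi_{kk}\psi_{ij},\\
[\psi_{ij},\psi_{kl}]&=[\psi_{il},\psi_{jk}]=0,\qquad
[\psi_{ik},\psi_{jl}]=z(\psi_{ij}\psi_{kl}-\psi_{il}\psi_{jk}).
\end{aligned}\tag{1}
$$

Let $\Pi_s$ be the set of $\pi\in\mathfrak S_{2s}$ with $\pi(1)<\pi(3)<\cdots<\pi(2s-1)$ and $\pi(2a-1)<\pi(2a)$ for all $a$.

**Theorem A.** *Let $(\Bbbk,q)$ be good.*

1. *The ordered monomials in the $\psi_{ij}$ (with $i<j$ for $Sp_N$) form a basis of $\mathcal P_m$.*
2. *The assignment $\psi_{ij}\mapsto\Psi_{ij}$ defines a surjection $\mathcal P_m\to A_m^G$.*
3. *For $Sp_N$, its kernel is generated by the quantum Pfaffians*
$$\sum_{\pi\in\Pi_{n+1}}(-q)^{-\ell(\pi)}\psi_{i_{\pi(1)}i_{\pi(2)}}\cdots\psi_{i_{\pi(N+1)}i_{\pi(N+2)}},\qquad i_1<\dots<i_{N+2}.$$
*For $O_N$, it is generated by the quantum $(N+1)$-minors constructed in §§6–7.*
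4. *Each graded piece of $A_m^G$ is projective of the classical rank and commutes with base change.*
5. *In the orthogonal case, the $SO_N$-invariants $A_m^U$ are generated by the $\Psi_{ij}$ and quantum determinants $\Delta_{i_1\dots i_N}$, $i_1<\dots<i_N$.*

**Theorem B.** *Let $G=O_N$, and suppose that one of the elements $1+q^j$ in $(*)$ is not invertible. Then for every $m\ge N+j$, the algebra $A_m^G$ is not generated by its elements of degree at most two.*

**Theorem C.** *The Birman–Murakami–Wenzl (BMW) algebra surjects onto $\operatorname{End}_G(V^{\otimes s})$ for all $s$ if and only if $(\Bbbk,q)$ is good. In that case the kernel of the tangle functor is the tensor ideal generated by the elements $M_\nu$ of Lemma 6.1.*

For example, if $q\in\mathbb C$ is a primitive sixth root of unity, then quantum $O_3$ has a multilinear invariant of degree six that is not a polynomial in the $\Psi_{ij}$.

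The symplectic half of Theorem C is due to Hu and Hu–Xiao. To my knowledge, Theorems A and B and the orthogonal half of Theorem C are new, and the orthogonal presentation is new even for generic $q$. We do not determine generators when $(*)$ fails.

The bases in §§5–6 adapt Elias's light ladders [El] and the path bases of [BEG]. The relations (1) are a homogeneous version of those of the Gavrilik–Klimyk, or Nelson–Regge, algebra (see [MR]).

## 2. Conventions and standard facts

Let $\mathcal Z_0$ be $\mathbb Z[t^{\pm1}]$, localized according to the standing assumption. Let $\mathcal Z$ be its further localization at the elements $(*)$. For $Sp_N$, both rings are $\mathbb Z[t^{\pm1}]$. Put $\mathbb K=\mathbb Q(t)$ and $[k]=(q^k-q^{-k})/z$. All modules and operators are defined over $\mathcal Z_0$ or $\mathcal Z$ and then extended to $\Bbbk$.

### 2.1 Modules

The following formulas are those of [LZZ, §§3.1, 4.1, 5.1]. The module $V$ has basis $v_1,\dots,v_N$. With $a'=N+1-a$, we have $\operatorname{wt}v_a=\varepsilon_a=-\operatorname{wt}v_{a'}$ for $a\le n$. For odd $N$, the vector $v_{n+1}$ has weight zero.

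There is an invariant **cup**
$$C=\sum_a\kappa_a\,v_a\otimes v_{a'},\qquad \kappa_a\in\pm q^{\mathbb Z}.$$
The corresponding **cap** sends $v_a\otimes v_{a'}$ to $\kappa_{a'}^{-1}$ and the other basis tensors to zero. The braiding $T=\check R$ satisfies
$$T(v_a\otimes v_a)=q\,v_a\otimes v_a\quad(a\ne a'),\qquad T(v_a\otimes v_b)=v_b\otimes v_a\quad(a<b\ne a').\tag{2}$$

A vector is $U$-invariant if it has weight zero and is killed by all divided powers $e_i^{(s)},f_i^{(s)}$ with $s\ge1$. The **$G$-invariants** are:

- for $Sp_N$, the $U$-invariants;
- for $O_{2n+1}$, the $U$-invariants of even degree;
- for $O_{2n}$, the $U$-invariants fixed by the diagonal action of the involution $\sigma$ that exchanges $v_n$ and $v_{n+1}$.

The involution $\sigma$ commutes with $T$, the cup and the cap. Put $I_r=(V^{\otimes r})^G$.

Let $R\subset V\otimes V$ be the lattice in the sum of the generic summands whose highest weight is not $2\varepsilon_1$. It contains $C$ and the image of $T-q$. For $Sp_N$, put $L=R$. For $O_N$, let $L$ be the lattice in the generic $(-q^{-1})$-eigenspace of $T$, which has corank one in $R$.

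Set $S=S_q(V)=\bigoplus_r V^{\otimes r}/(L)$. The product on $A_m=S^{\otimes m}$ uses the braiding to move factors past one another. The element $\Psi_{ij}$ is the image of $C$ in factors $i\le j$. Over $\mathbb K$, the algebra $S$ has the Hilbert series of a polynomial ring in $N$ variables [LZZ].

We regard basis tensors as **words**, ordered by comparing last letters first, then the preceding letters, and so on. For $O_N$ we have $\kappa_1=q^{N-2}\kappa_N$, and $L$ has the basis
$$
\begin{aligned}
&v_av_b-q^{-1}v_bv_a &&(a<b\ne a'),\\
&v_av_{a'}-v_{a'}v_a-q\,v_{a+1}v_{(a+1)'}+q^{-1}v_{(a+1)'}v_{a+1}&&(a<n),\\
&v_nv_{n'}-v_{n'}v_n-(q-1)v_{n+1}v_{n+1},
\end{aligned}\tag{3}
$$
where the last term is present only for odd $N$. The leading words are exactly the $v_av_b$ with $a<b$.

### 2.2 Tangles

Put $(\rho,\delta)=(q^{N-1},\,1+[N-1])$ for $O_N$, and $(\rho,\delta)=(-q^{N+1},\,1-[N+1])$ for $Sp_N$. Let $\mathcal B(r,s)$ be the module of framed tangles from $r$ to $s$ points, modulo
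$$T-T^{-1}=z(1-E),\qquad TC=\rho^{-1}C,\qquad \text{loop}=\delta,$$
where $E=C\circ\mathrm{cap}$. In $T$, the left input passes over the right. A subscript $i$ denotes positions $i,i+1$; thus $C_i$ inserts a cup there, and $R_i,L_i\subset V^{\otimes r}$.

The module $\mathcal B(r,s)$ is free. A basis is obtained by choosing, for each matching of the endpoints, a lift whose strands are unknotted and lie in separate layers [Mo]. The algebra $\mathcal B(s,s)$ is the BMW algebra. Its quotient by the morphisms factoring through fewer than $s$ strands is the Hecke algebra, which is free of rank $s!$.

The Reshetikhin–Turaev functor $F$ [RT] sends tangles to $G$-equivariant maps between tensor powers of $V$. We often suppress $F$ when a tangle acts on a vector. Bending strands identifies $\mathcal B(s,s)$ with $\mathcal B(0,2s)$, and $\operatorname{End}_G(V^{\otimes s})$ with $I_{2s}$.

### 2.3 Generic representation theory

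Write $\lambda^{\mathsf T}_i$ for the column lengths of a partition $\lambda$. Call $\lambda$ **admissible** if $\lambda_1^{\mathsf T}\le n$ for $Sp_N$, or $\lambda_1^{\mathsf T}+\lambda_2^{\mathsf T}\le N$ for $O_N$.

Over $\mathbb K$, tensor powers of $V$ decompose as they do for the complex group $G$ [We, TW]. We use the following parts of this statement.

- The simple summands $V_\lambda$ are self-dual, have the classical characters, and are indexed by admissible partitions.
- $V_\lambda\otimes V=\bigoplus V_\mu$, summed over the admissible $\mu$ differing from $\lambda$ by one box.
- The multiplicity space of $V_\lambda$ in $V^{\otimes|\lambda|}$ is the Hecke Specht module of shape $\lambda$.
- For $O_N$, the modules $\Lambda^k=V_{(1^k)}$ satisfy $\Lambda^k\cong\det\otimes\Lambda^{N-k}$.

A **walk** of length $r$ is a sequence $w=(\lambda^0=\varnothing,\lambda^1,\dots,\lambda^r)$ of partitions, each differing from the previous one by a box. It is *closed* if $\lambda^r=\varnothing$, and *admissible* if all its terms are. There are $(2s-1)!!$ closed walks of length $2s$, which is the rank of $\mathcal B(0,2s)$.

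## 3. Invariants and base change

**Lemma 3.1.** *Over $\mathcal Z_0$, the module $V^{\otimes r}$ has a basis $\mathfrak B$ with subsets $\mathfrak B^0,\mathfrak B_1,\dots,\mathfrak B_{r-1}$ such that $\mathfrak B_i$ is a basis of $R_i$ and the following holds. For every $\mathcal Z_0$-algebra $\Bbbk$ and every $\Sigma\subset\{1,\dots,r-1\}$, the $U$-invariants of*
$$\Big(V^{\otimes r}\Big/\sum_{i\in\Sigma}R_i\Big)\otimes\Bbbk$$
*have as a basis the image of $\mathfrak B^0\setminus\bigcup_{i\in\Sigma}\mathfrak B_i$.*

*Proof.* We use these properties of Lusztig's based modules [Lu, §§27.1–27.3].

- Tensor products of based modules are based, associatively and compatibly with based submodules.
- The isotypic component of a maximal highest weight is a based submodule, and is a direct sum of simple modules with their canonical bases.
- The sum of the nontrivial isotypic components is a based submodule.

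Thus the summand $\Gamma\subset V\otimes V$ of highest weight $2\varepsilon_1$ is based. So is each $\Gamma_i\subset V^{\otimes r}$, and hence so is $M=\bigcap_{i\in\Sigma}\Gamma_{r-i}$.

Let $\mathfrak B$ be dual to the canonical basis of $V^{\otimes r}$ under the perfect pairing given by nested caps. Then $R_i$ is the annihilator of $\Gamma_{r-i}$, so it is spanned by a subset $\mathfrak B_i$. The quotient in the statement is dual to the lattice of $M$.

The nontrivial part of this lattice is filtered by Weyl lattices, each generated by a vector of nonzero weight. Every invariant $\Bbbk$-valued functional therefore vanishes on it. The quotient by it is a trivial module. So we may take $\mathfrak B^0$ to be dual to the canonical basis elements outside the nontrivial part of $V^{\otimes r}$. ∎

Passing from $U$-invariants to $G$-invariants means taking even degrees or applying $(1+\sigma)/2$. We obtain:

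**Corollary 3.2.** *The modules $I_r$ and $I_r\cap R_i$ are direct summands of $V^{\otimes r}$ and commute with base change from $\mathcal Z_0$. The map $I_r\to(V^{\otimes r}/\sum_{i\in\Sigma}R_i)^G$ is surjective, with kernel $\sum_{i\in\Sigma}(I_r\cap R_i)$.*

## 4. Columns

A **column system** of height $h$ consists of highest weight vectors $D_k\in V^{\otimes k}$ and elements $Y_k\in\mathcal B(k,k)$, for $k\le h$, such that $D_0=1$ and
$$D_k\in D_{k-1}\otimes v_k+\sum_{b<k}V^{\otimes(k-1)}\otimes v_b,\tag{4}$$
$$Y_k(D_{k-1}\otimes v_a)=0\quad(a<k),\qquad Y_k(D_{k-1}\otimes v_k)=c_kD_k,\tag{5}$$
where each $c_k$ is a unit.

### 4.1 Short columns

Let $T_\pi$ be the positive permutation braid of $\pi$, and put $y_k=\sum_{\pi\in\mathfrak S_k}(-q)^{-\ell(\pi)}T_\pi$. Summing over minimal coset representatives gives factorizations
$$y_k=Y_k^0(y_{k-1}\otimes1)=(y_{k-1}\otimes1)Y_k^1\tag{6}$$
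in the group algebra of the braid group. For a partition $\lambda$, put $y_\lambda=y_{\lambda^{\mathsf T}_1}\otimes y_{\lambda^{\mathsf T}_2}\otimes\cdots$.

**Lemma 4.1.** *The vectors $y_k(v_1\cdots v_k)$ and the operators $Y_k^0$ form a column system of height $n$ over $\mathcal Z_0$.*

*Proof.* Caps vanish on words in $v_1,\dots,v_n$. By (2), braids act on these words by the usual Hecke representation. Hence $y_k$ kills every such word with a repeated letter, and $y_k(v_1\cdots v_k)$ is the sum of the permuted words with coefficients $(-q)^{-\ell(\pi)}$. This gives (4), and with (6) it gives (5) with $c_k=1$. Finally, $y_k$ commutes with $e_i$, and every word in $e_i(v_1\cdots v_k)$ has a repeated letter. ∎

### 4.2 Long orthogonal columns

Let $G=O_N$, and put $\beta_k=-z/(1+q^{N-2k})$. This lies in $\mathcal Z$ for $1\le k\le N$. Over $\mathbb K$, the BMW antisymmetrizers $P_k$ are idempotents with $T_iP_k=-q^{-1}P_k$ and $E_iP_k=0$. They satisfy $P_1=1$ and
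$$[k+1]P_{k+1}=P_k\big(q^k-[k]T_k+[k]\beta_kE_k\big)P_k.\tag{7}$$
See [TW]; formula (7) also follows from [HS, §4] on multiplying by $P_k$. They are regular at $t=1$, where they become the classical antisymmetrizers, and $P_kV^{\otimes k}=\Lambda^k$.

Define elements of $\mathcal B(k,k)$ over $\mathcal Z$ by
$$W_1=1,\qquad W_{k+1}=q^k+(W_k\otimes1)(-T_k+\beta_kE_k).\tag{8}$$
By (7) and induction, $W_k$ acts on $\Lambda^{k-1}\otimes V$ as $[k]P_k$.

The next proposition is the source of condition $(*)$.

**Proposition 4.2.** *There are vectors $D_k$ that, with the operators $W_k$, form a column system of height $N$ over $\mathcal Z$. The constants are $c_k=q^{k-1}$ for $k\le (N+1)/2$, and*
$$c_k=\frac{\kappa_{k'}}{q\,\kappa_k}\cdot\frac{1+q^{2k-N}}{1+q^{2k-N-2}}\;c_{k'}\qquad\text{for } (N+1)/2<k\le N.\tag{9}$$
*If $N=2n$, then $\sigma D_k=D_k$ for $k<n$, and $\sigma D_k=-D_k$ for $k>n$.*

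*Proof.* Work first over $\mathbb K$. Order weights using a linear functional that is strictly decreasing on $\operatorname{wt}v_1,\dots,\operatorname{wt}v_N$. The unique top weight of $\Lambda^k$ is $\sum_{a\le k}\operatorname{wt}v_a$, and it has multiplicity one. Its weight line specializes at $t=1$ to the line through $v_1\wedge\dots\wedge v_k$.

We may therefore choose a generator $D_k$ of that line in which $v_1\cdots v_k$ has coefficient $1$. For $N=2n$ and $k\ne n$, the line is $\sigma$-stable, and the sign can be read off at $t=1$.

Since $\Lambda^k\subset\Lambda^{k-1}\otimes V$, comparison of weights gives (4). It also gives $P_k(D_{k-1}\otimes v_a)=0$ for $a<k$, and
$$P_k(D_{k-1}\otimes v_k)=\theta_kD_k$$
for some $\theta_k\in\mathbb K$. Thus the equations (5) hold with $c_k=[k]\theta_k$.

Suppose $k\le(N+1)/2$. Then $E_{k-1}$ kills $D_{k-1}\otimes v_k$. By (2), $T_{k-1}$ sends it to a combination of words whose last letter is less than $k$. So (8) gives $c_k=q^{k-1}$.

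For the remaining $k$, consider
$$\iota=(P_k\otimes1)(1\otimes C):\Lambda^{k-1}\to\Lambda^k\otimes V,\qquad p=1\otimes\mathrm{cap}:\Lambda^k\otimes V\to\Lambda^{k-1}.$$
The composite $p\iota$ is the partial trace of $P_k$. The partial traces of $1,T,E$ are $\delta,\rho,1$. So (7) shows that $p\iota$ is a scalar $\tau_k$ with
$$[k]\tau_k=q^{k-1}\delta+[k-1](\beta_{k-1}-\rho)=q^{-1}[k']\,\frac{1+q^{2k-N}}{1+q^{2k-N-2}}.\tag{10}$$

Thus $\tau_k^{-1}\iota p$ is the projection of the multiplicity-free module $\Lambda^k\otimes V$ onto its summand $\Lambda^{k-1}$. By (4), $p(D_k\otimes v_{k'})=\kappa_{k'}^{-1}D_{k-1}$. The part of $\iota(D_{k-1})$ with last letter $k'$ is $\kappa_k\theta_kD_k\otimes v_{k'}$. The diagonal coefficient of the projection at $D_k\otimes v_{k'}$ is therefore
$$\frac{\kappa_k\theta_k}{\kappa_{k'}\tau_k}.$$

Under $\Lambda^k\cong\det\otimes\Lambda^{k'-1}$, the vector $D_k$ becomes a multiple of $D_{k'-1}$, and the projection becomes $P_{k'}$. Hence this coefficient equals $\theta_{k'}$. Together with (10), this proves (9).

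All the $c_k$ are therefore units of $\mathcal Z$. By induction, $D_k=c_k^{-1}W_k(D_{k-1}\otimes v_k)$ is defined over $\mathcal Z$. ∎

For example, $c_3=q^2-q+1$ when $N=3$.

## 5. Tensor invariants

Fix a column system, and put $h_\lambda=D_{\lambda^{\mathsf T}_1}\otimes D_{\lambda^{\mathsf T}_2}\otimes\cdots$. On a tensor product of two highest weight vectors, the braiding is the flip times a unit. So braids can permute the factors of $h_\lambda$, up to units.

Let $\lambda\to\mu$ be a step that changes a box in row $k$. Its **letter** is $a=k$ if the box is added, and $a=k'$ if it is removed. Define $g_{\lambda\mu}\in\mathcal B(|\mu|,|\lambda|+1)$ as follows.

1. Braid the affected column of $\mu$, which may be empty, to the right end.
2. If the box is added, do nothing. If it is removed, apply $(Y_k\otimes1)(1^{\otimes(k-1)}\otimes C)$ to this column.
3. Keeping the last strand fixed, braid the remaining columns into the order of $\lambda$.

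By (4) in the first case and (5) in the second,
$$g_{\lambda\mu}h_\mu\in u\,h_\lambda\otimes v_a+\sum_{b<a}V^{\otimes|\lambda|}\otimes v_b$$
for a unit $u$.

Let $w$ be a walk of length $r$ with last step $\lambda\to\mu$, and let $w^-$ be $w$ without that step. Starting from $1$ for the walk of length zero, define
$$X_w=(X_{w^-}\otimes1)\,g_{\lambda\mu}\in\mathcal B(|\mu|,r),\qquad x_w=X_wh_\mu .$$
Then
$$x_w\in u\,x_{w^-}\otimes v_a+\sum_{b<a}V^{\otimes(r-1)}\otimes v_b.\tag{11}$$

For admissible walks we use Lemma 4.1 for $Sp_N$ and Proposition 4.2 for $O_N$.

**Proposition 5.1.** *Let $(\Bbbk,q)$ be good. The $x_w$ for closed admissible walks of length $r$ form a basis of $I_r$. In particular, $F:\mathcal B(0,r)\to I_r$ is surjective. For $O_N$, adjoining the $x_w$ for admissible walks ending at $(1^N)$ gives a basis of $(V^{\otimes r})^U$.*

*Proof.* We first show, over any residue field of $\mathcal Z$, that the $x_w$ of a given length and endpoint $\mu$ are independent. This follows from (11) by induction on the length, provided distinct predecessors of $\mu$ have distinct letters.

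Suppose two predecessors have the same letter. Then one is $\mu$ minus a box in some row $k$, and the other is $\mu$ plus a box in row $k'$. This is impossible for $Sp_N$. For $O_N$, the two boxes must lie in the same column, since otherwise the larger predecessor has two columns of total length $N+1$. Hence $k'=k+1$, so $N=2n$ and $k=n$.

The two predecessors then have first columns of lengths $n-1$ and $n+1$, and all their other columns are shorter than $n$. By Proposition 4.2, the two families of vectors $x_{w^-}$ lie in opposite eigenspaces of $\sigma$. They are therefore jointly independent, and the induction goes through.

For $O_N$, the families with endpoints $\varnothing$ and $(1^N)$ are likewise separated by $\sigma$, or by the parity of $r$.

By Lemma 3.1 and §2.3, $(V^{\otimes r})^U$ is free over $\mathcal Z$, and its rank is the number of vectors we have listed. These vectors are independent over every residue field, so they form a basis. Now take $G$-invariants and extend scalars. ∎

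## 6. Tensor relations

In this section $(\Bbbk,q)$ is good. Let $J_r$ be the kernel of $F$ on $\mathcal B(0,r)$. Put $d=n+1$ for $Sp_N$ and $d=N+1$ for $O_N$. All partitions of size less than $d$ are admissible. The inadmissible partitions of size $d$ are $(1^d)$ for $Sp_N$, and those with at most two columns for $O_N$.

Let $\mathcal L\subset\mathcal B(d,d)$ be the span of the morphisms factoring through fewer than $d$ strands.

**Lemma 6.1.** *For each inadmissible $\nu\vdash d$, there is a unique $M_\nu\in y_\nu+\mathcal L$ with $F(M_\nu)=0$.*

*Proof.* Work over $\mathcal Z$. Let $Z\subset I_{2d}$ be the span of the $x_w$ for closed walks with $|\lambda^d|<d$. All these walks are admissible, and there are $(2d-1)!!-d!$ of them. By Proposition 5.1, $Z$ is a direct summand. After bending, $X_w$ factors through $|\lambda^d|$ strands, so $Z\subset F(\mathcal L)$.

Over $\mathbb K$, consider the ideal of $\operatorname{End}_G(V^{\otimes d})$ supported on the $V_\lambda$ with $|\lambda|<d$. It contains $F(\mathcal L)$, and its dimension is the rank of $Z$. So it equals $Z\otimes\mathbb K$, and $F(\mathcal L)=Z$. The modules $\mathcal L$ and $Z$ are projective of the same rank, so $F:\mathcal L\to Z$ is an isomorphism. It remains one after base change.

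The element $y_\nu$ acts nontrivially on the generic Specht module of $\lambda\vdash d$ only if $\lambda^{\mathsf T}$ dominates $\nu^{\mathsf T}$. Every such $\lambda$ is inadmissible. Hence $F(y_\nu)\in(Z\otimes\mathbb K)\cap I_{2d}=Z$, which proves the lemma. ∎

For $O_N$ at $q=1$, uniqueness shows that $M_\nu$ is, up to sign, a classical $(N+1)$-minor. Its rows are indexed by the inputs in the first column of $\nu$ and the outputs in the second.

**Proposition 6.2.** *The kernel of $F$ is the tensor ideal generated by the $M_\nu$. The module $J_r$ is free, with a basis indexed by the inadmissible closed walks of length $r$, and it commutes with base change.*

*Proof.* For any closed walk $w$, let $X_w^0$ be the tangle combination of §5 built from the operators $Y_k^0$. Its definition does not involve $N$. By (6) and naturality of the braiding, each step has a companion $g'_{\lambda\mu}\in\mathcal B(|\mu|,|\lambda|+1)$ with
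$$g_{\lambda\mu}\,y_\mu=(y_\lambda\otimes1)\,g'_{\lambda\mu}.$$
Number the steps and suppress identity strands on the right. Starting from $y_\varnothing=1$, we obtain for every $i$
$$X_w^0=g_1\cdots g_i\;y_{\lambda^i}\;g'_{i+1}\cdots g'_r.\tag{12}$$

If $w$ is inadmissible, let $\lambda^i$ be its first inadmissible term. Its first column (for $Sp_N$) or first two columns (for $O_N$) form an inadmissible $\nu\vdash d$. Replace the tensor factor $y_\nu$ of $y_{\lambda^i}$ in (12) by $M_\nu$, and call the result $H_w$. It lies in the tensor ideal generated by $M_\nu$.

We claim that the $H_w$ are independent over every residue field $\mathbb F$ of $\mathcal Z$. Since $\mathcal Z$ is a finitely generated ring, $\mathbb F$ is finite. Choose $N^*\ge 2r$ congruent to $N$ modulo $2\operatorname{char}(\mathbb F)\operatorname{ord}(q)$. The parameters $\rho,\delta$ for $N$ and $N^*$ agree in $\mathbb F$. So the same tangle category has a second functor $F^*$, for the group of the same type in dimension $N^*$. This uses only $\mathcal Z_0$, so condition $(*)$ is not needed for $N^*$.

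In dimension $N^*$, Lemma 4.1 applies to all walks of length $r$. By (11), the leading word of $F^*(X_w^0)$ is the word formed by the letters of $w$. Its prefix of length $j$ has weight $\lambda^j$, so distinct walks have distinct words.

Put $\|w\|=\sum_j|\lambda^j|$. Say that an element of $\mathcal B(0,r)$ has *width at most $s$ at $j$* if it is a sum of elements $(\alpha\otimes1^{\otimes(r-j)})\beta$ with $\alpha\in\mathcal B(s_0,j)$ and $s_0\le s$. In every word occurring in its image, the prefix of length $j$ then has a weight of $\ell^1$-norm at most $s$.

By (12), both $X^0_w$ and $H_w$ have width at most $|\lambda^j|$ at every $j$. Their difference has width less than $|\lambda^i|$ at $i$. Consequently, the word of a closed walk $u$ can occur in $F^*(X^0_w)$ only if $\|u\|\le\|w\|$, and in $F^*(H_w-X_w^0)$ only if $\|u\|<\|w\|$.

Consider the matrix of coefficients of the words of inadmissible walks in the $F^*(H_w)$. It is block triangular with respect to $\|\cdot\|$. Its diagonal blocks agree with those for the $F^*(X_w^0)$, and these are triangular with nonzero diagonal. This proves the claim.

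The $H_w$ are killed by $F$, while the admissible $X_w$ have independent images under $F$. Together they are independent over every residue field, and their number is the rank of $\mathcal B(0,r)$. They therefore form a basis over $\mathcal Z$, and hence over $\Bbbk$. By Proposition 5.1, the $H_w$ form a basis of $J_r$. ∎

Put $\mathcal M=J_{2d}$. After bending, it is spanned by the elements $\alpha M_\nu\beta$ with $\alpha,\beta\in\mathcal B(d,d)$. Since $J_r=0$ for $r<2d$, we have
$$\mathcal M\text{ is stable under braids and killed by caps},\qquad J_r=\mathcal B(2d,r)\,\mathcal M.\tag{13}$$

*Remark.* For $O_N$ over $\mathbb K$, the space $\mathcal M$ is spanned by the braid translates of the single element $P_{N+1}$, given explicitly by (7). Indeed, these translates lie in $\mathcal M$, and at $t=1$ they span all the multilinear $(N+1)$-minors.

### Pfaffians

The next lemma holds for all parameters. In $\mathcal B(0,r)$, put
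$$\mathcal R_i=(T_i-q)\mathcal B(0,r)+C_i\,\mathcal B(0,r-2),$$
so that $F(\mathcal R_i)\subset R_i$. For $\pi\in\Pi_s$, let $\Omega_\pi=T_\pi C^{\otimes s}$. Its arcs are layered in the order of their left endpoints, so the $\Omega_\pi$ form a basis of $\mathcal B(0,2s)$. Define
$$\mathrm{Pf}_s=\sum_{\pi\in\Pi_s}(-q)^{-\ell(\pi)}\Omega_\pi .$$

**Lemma 6.3.** *We have $\mathrm{Pf}_s\in\mathcal R_i$ for every $i$.*

*Proof.* The terms in which $i$ is joined to $i+1$ lie in $C_i\mathcal B(0,2s-2)$. Pair the other matchings by exchanging $i$ and $i+1$. We show that each pair can be labelled $\pi,\tilde\pi$ so that $\ell(\tilde\pi)=\ell(\pi)+1$ and $\Omega_{\tilde\pi}=T_i\Omega_\pi$.

If $i$ and $i+1$ are not both left endpoints, then $\tilde\pi=s_i\pi$, and this is immediate. Otherwise $\pi$ and $\tilde\pi$ contain the consecutive entries $(i,a,i+1,b)$ and $(i,b,i+1,a)$, with $a<b$. Their lengths differ by one. The tangle $T_i\Omega_\pi$ differs from $\Omega_{\tilde\pi}$ only in the order of two consecutive layers. These layers carry nested arcs, so the tangles are equal.

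Each pair therefore contributes a multiple of $(1-q^{-1}T_i)\Omega_\pi$. ∎

**Corollary 6.4** (cf. [HX]). *For $Sp_N$ we have $\mathcal M=\Bbbk\,\mathrm{Pf}_{n+1}$.*

*Proof.* At $t=1$ over $\mathbb Q$, the intersection of the $R_i$ in $V^{\otimes(N+2)}$ is $\bigwedge^{N+2}V=0$. The intersection is therefore zero over $\mathbb K$, and $F(\mathrm{Pf}_{n+1})=0$. There is exactly one inadmissible closed walk of length $2d$, so $\mathcal M$ has rank one. The coefficients of $\mathrm{Pf}_{n+1}$ are units, so it generates $\mathcal M$. ∎

## 7. Proof of Theorem A

### 7.1 A tangle algebra

Given $\mathbf d=(d_1,\dots,d_m)$ with sum $r$, divide $r$ points into consecutive **bands** of sizes $d_1,\dots,d_m$. Let $\Sigma(\mathbf d)$ be the set of $i$ such that $i$ and $i+1$ lie in the same band. Put
$$\bar{\mathcal S}=\bigoplus_{\mathbf d}\ \mathcal B(0,r)\Big/\sum_{i\in\Sigma(\mathbf d)}\mathcal R_i,\qquad \bar A=\bigoplus_{\mathbf d}\ V^{\otimes r}\Big/\sum_{i\in\Sigma(\mathbf d)}R_i.$$
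For $Sp_N$, put $\mathcal S=\bar{\mathcal S}$, and note that $\bar A=A_m$. For $O_N$, define $\mathcal S$ in the same way as $\bar{\mathcal S}$, with $(W_2)_i\,\mathcal B(0,r)$ in place of $\mathcal R_i$.

To multiply $x$ and $y$, start with $x\otimes y$ and pass the strands of $x$ over those of $y$, until each band of $x$ is immediately to the left of the corresponding band of $y$. By naturality of the braiding, this product is well defined and associative. It is also the definition of the product in $A_m$. So $F$ induces homomorphisms $\mathcal S\to A_m^G$ and $\bar{\mathcal S}\to\bar A^G$.

For $x\in\mathcal B(0,r)$ and $i_1\le\dots\le i_r$, let $x[i_1,\dots,i_r]$ be the class of $x$ with its endpoints in these bands. Put $\psi_{ij}=C[i,j]$. Let $\mathcal J\subset\mathcal S$ be the ideal generated by the elements
$$M[i_1,\dots,i_{2d}],\qquad M\in\mathcal M.$$
For $O_N$, these are the **quantum minors**. For $Sp_N$, Lemma 6.3 and Corollary 6.4 show that they are spanned by the Pfaffians of Theorem A. We identify $\mathcal S$ with $\mathcal P_m$ in §7.4.

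### 7.2 The quotient $\bar A$

**Lemma 7.1.** *We have $F(\mathcal R_i)=I_r\cap R_i$.*

*Proof.* By Corollary 3.2, we may work over $\mathcal Z$. By braiding strands $i,i+1$ together to the right end, we may assume $i=r-1$.

Over $\mathbb K$, we have $R=V_\varnothing\oplus V_{(1,1)}$, with the second summand absent for $Sp_2$. So the rank of $I_r\cap R_{r-1}$ is the number of closed admissible walks with $\lambda^{r-2}\in\{\varnothing,(1,1)\}$.

If $\lambda^{r-2}=\varnothing$, then $X_w$ has the form $X\otimes C$. If $\lambda^{r-2}=(1,1)$, it has the form $(XY_2\otimes1\otimes1)C^{(2)}$, where $C^{(2)}$ denotes two nested cups. Sliding $Y_2$ around the cups turns this into $(X\otimes Y_2)C^{(2)}$. Since $Y_2$ is a combination of $T-q$ and $E$, in both cases $X_w\in\mathcal R_{r-1}$.

By Proposition 5.1, these $x_w$ span a direct summand of $I_r$. It is contained in $I_r\cap R_{r-1}$ and has the same rank, so the two are equal. ∎

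**Proposition 7.2.** *The algebra $\bar{\mathcal S}$ is generated by the $\psi_{ij}$. The map $\bar{\mathcal S}\to\bar A^G$ is surjective, and its kernel is the image of $\mathcal J$.*

*Proof.* By Proposition 5.1, Corollary 3.2 and Lemma 7.1, the map is surjective, and its kernel in multidegree $\mathbf d$ is the image of $J_r$.

Let $\mathrm{sh}$ denote any shuffle braid passing the strands of a first tensor factor over those of a second. Within a band, $T_i$ acts as $q$ in $\bar{\mathcal S}$. We can therefore move the endpoints of the first factor to the left of each band, at the cost of a power of $q$. This gives:

> $(\dagger)$ The class of $\mathrm{sh}\circ(x\otimes y)$ is a power of $q$ times the product of a class of $x$ and a class of $y$.

Each nonempty basis tangle $\Omega_\pi$ has the form $\mathrm{sh}\circ(C\otimes y)$. By $(\dagger)$ and induction, the $\psi_{ij}$ generate $\bar{\mathcal S}$.

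Next choose layered lifts in which the through strands lie above the cups. This shows that $\mathcal B(s,r)$ is spanned by tangles
$$\mathrm{sh}\circ(1^{\otimes s_0}\otimes y)\circ c,\tag{14}$$
where $y\in\mathcal B(0,r-s_0)$ and $c\in\mathcal B(s,s_0)$ is a product of braids and caps. By (13), $J_r$ is then spanned by the elements $\mathrm{sh}\circ(M\otimes y)$ with $M\in\mathcal M$. Apply $(\dagger)$ again. ∎

For $O_N$, let $\Delta_{i_1\dots i_N}$ be the image of $D_N$ in the bands $i_1\le\dots\le i_N$. It vanishes if an index repeats, because $D_N\in L_i$ for all $i$. The vector $D_N$ is killed by caps and is an eigenvector for braids. By Lemma 3.1 and Proposition 5.1, $\bar A^U$ is spanned by $\bar A^G$ and the images of $\mathcal B(N,r)D_N$. The rule $(\dagger)$ also holds in $\bar A$, so (14) gives
$$\bar A^U\text{ is generated by the }\Psi_{ij}\text{ and the }\Delta_{i_1\dots i_N}.\tag{15}$$

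### 7.3 Lifting from $\bar A$ to $A_m$

In this subsection $G=O_N$. For positions $i,i+1$ in one band, the defining relation of $\mathcal S$ reads
$$T_ix\equiv(q+\beta_1E_i)x,\qquad\text{equivalently}\qquad T_i^{-1}x\equiv(q^{-1}+\gamma E_i)x.\tag{16}$$
Apply this to the identity $T_1(1\otimes C)=T_2^{-1}(C\otimes1)$ on three points of one band. We get
$$(q-\gamma)(1\otimes C)\equiv(q^{-1}-\beta_1)(C\otimes1).$$
Both coefficients equal $q(1+q^{N-4})/(1+q^{N-2})$, which is a unit. So a cup can be moved freely within a band. Hence $\psi_{ii}$ is central, and $\bar{\mathcal S}=\mathcal S/(\psi_{11},\dots,\psi_{mm})$. The same calculation shows that $\Psi_{ii}$ is central in $A_m$.

Consider the functional on $V\otimes V$ that adds the coefficients of $v_1v_N$ and $v_Nv_1$. By (3), it kills $L$. It sends $C$ to the unit $\kappa_N(1+q^{N-2})$. Hence $R=L\oplus\mathcal ZC$.

Let $\Psi$ be the image of $C$ in $S$, and put $\bar S=S/(\Psi)$, so that $\bar A=\bar S^{\otimes m}$. By Lemma 3.1, $\bar S_e$ is free. Specializing at $t=1$ shows that its rank is $\dim_{\mathbb K}S_e-\dim_{\mathbb K}S_{e-2}$. So multiplication by $\Psi$ is injective over $\mathbb K$. By induction on $e$, the sequence
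$$0\to S_{e-2}\xrightarrow{\ \Psi\ }S_e\to\bar S_e\to0$$
is a split exact sequence of free $\mathcal Z$-modules. Thus $\Psi_{11},\dots,\Psi_{mm}$ is a central regular sequence in $A_m$ over every good $\Bbbk$.

Put
$$Q^{(j)}=\mathcal S/(\mathcal J,\psi_{11},\dots,\psi_{jj}),\qquad A^{(j)}=A_m/(\Psi_{11},\dots,\Psi_{jj}).$$
We show by descending induction that $Q^{(j)}\to(A^{(j)})^G$ is bijective. The case $j=m$ is Proposition 7.2. Assume the statement for $j$.

- An invariant of $A^{(j-1)}$ differs from an element of the image by some $\Psi_{jj}f$. Multiplication by $\Psi_{jj}$ is injective and equivariant, so $f$ is invariant. Induction on degree gives surjectivity for $j-1$.
- An element of the kernel in $Q^{(j-1)}$ has the form $\psi_{jj}x$. By regularity, $x$ is also in the kernel. Induction on degree gives injectivity.

The same surjectivity argument, applied to (15), proves Theorem A(5).

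For both types of group we now have
$$\mathcal S/\mathcal J\cong A_m^G\qquad\text{over every good }\Bbbk.\tag{17}$$
The left side commutes with base change. In each multidegree, the map $\mathcal S/\mathcal J\to A_m$ over $\mathcal Z$ has free target of finite rank and remains injective after every base change. It therefore splits. Computing ranks at $t=1$ over $\mathbb Q$ proves Theorem A(4).

### 7.4 The presentation of $\mathcal S$

In $\mathcal B(0,4)$, put
$$\mathsf P=C\otimes C,\qquad \mathsf N=C^{(2)},\qquad \mathsf X^\pm=T_2^{\pm1}\mathsf P.$$
Isotopy and the skein relation give
$$\mathsf X^+-\mathsf X^-=z(\mathsf P-\mathsf N),\quad \mathsf X^+=T_1^{-1}\mathsf N=T_3^{-1}\mathsf N,\quad E_2\mathsf P=\mathsf N,\quad E_1\mathsf N=E_3\mathsf N=\mathsf P.$$

In a product of two generators, the first arc lies above the second. With four distinct bands, noncrossing arcs commute, and the first identity gives the last relation of (1).

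The second formula in (16) also holds for $Sp_N$, with $\gamma=0$. Apply it to

- $T_2^{-1}\mathsf P$ in the bands $(i,j,j,k)$,
- $T_1^{-1}\mathsf N$ in the bands $(i,i,j,k)$,
- $T_3^{-1}\mathsf N$ in the bands $(i,j,k,k)$.

This gives the first three relations of (1). So there is a homomorphism $\mathcal P_m\to\mathcal S$. It is surjective by Proposition 7.2 and, for $O_N$, induction on degree.

Place $1,\dots,m$ in order on a circle, and give $\psi_{ij}$ the length of the chord $ij$ as its weight. By the triangle inequality, (1) says that any two generators commute up to a power of $q$, modulo quadratic terms of strictly smaller weight. Only finitely many weights occur in each degree, so the ordered monomials span $\mathcal P_m$.

It remains to show that their images in $\mathcal S$ are independent over $\mathcal Z$. Fix a degree, and specialize $t$ to a complex root of unity $\zeta\neq1$ of odd order. This specialization is good for every $N$. The algebra $\mathcal S$ is unchanged when $N$ is increased by a multiple of $2\operatorname{ord}\zeta$.

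For large $N$, the ideal $\mathcal J$ vanishes in the chosen degree. By (17) and Theorem A(4), $\mathcal S$ then has the dimension of the classical invariants in that degree. For large $N$, the classical invariants form a polynomial ring in the $\Psi_{ij}$. So the ordered monomials are independent at $t=\zeta$.

The coefficients of any relation over $\mathcal Z$ thus vanish at infinitely many $\zeta$, and so are zero. Hence $\mathcal P_m\cong\mathcal S$, with the ordered monomials as a basis. Together with (17), this proves Theorem A. ∎

## 8. Proofs of Theorems B and C

Let $G=O_N$, and suppose that the element $1+q^j$ in $(*)$ is not invertible. By the standing assumption, $j\ge2$. Put $s=(N+j)/2$, so that $s\le N<2s$. We show that $F:\mathcal B(0,2s)\to I_{2s}$ is not surjective.

By Corollary 3.2, we may pass to a residue field in which $q^j=-1$. The standing assumption excludes $q=\pm1$ there, so $z\ne0$. Moreover,
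$$\rho=q^{N-1}=-q^{2s-1}.$$
Since $\delta=1+(\rho-\rho^{-1})/z$, the tangle category of $O_N$ coincides with that of $Sp_{2s-2}$.

Apply Corollary 6.4 and (13) to $Sp_{2s-2}$. They show that the line spanned by $\mathrm{Pf}_s$ is stable under every $T_i$. The skein relation gives
$$(T+q^{-1})(T-q)=-z\rho^{-1}E.\tag{18}$$
By Lemma 6.3, $(T_i+q^{-1})\mathrm{Pf}_s$ therefore lies in $C_i\mathcal B(0,2s-2)$. That subspace is spanned by the $\Omega_\pi$ joining $i$ to $i+1$, so it does not contain $\mathrm{Pf}_s$. Hence
$$(T_i+q^{-1})\mathrm{Pf}_s=0\qquad\text{for all }i.$$

Now apply the orthogonal functor, and put $x=F(\mathrm{Pf}_s)$. By (18), the operator $T+q^{-1}$ is nonzero on $R$. It kills the hyperplane $L\subset R$, so $L=R\cap\ker(T+q^{-1})$. Therefore $x\in L_i$ for every $i$.

If $x$ were nonzero, then by (3) its leading word would be strictly increasing. There is no such word, since $2s>N$. So $F$ kills the nonzero element $\mathrm{Pf}_s$.

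Since $s\le N$, all closed walks of length $2s$ are admissible. By Corollary 3.2 and §2.3,
$$\dim I_{2s}=(2s-1)!!=\dim\mathcal B(0,2s).$$
As $F$ is not injective, it is not surjective. Together with Propositions 5.1 and 6.2, this proves Theorem C.

Finally, return to $\Bbbk$ and let $m\ge2s=N+j$. The component of $A_m^G$ of multidegree $(1^{2s},0^{m-2s})$ is $I_{2s}$. By Corollary 3.2, $I_1=0$ and $I_2=\Bbbk C$. So in this multidegree, the subalgebra generated in degrees at most two is spanned by products of the $\Psi_{ij}$. These products lie in $F(\mathcal B(0,2s))\neq I_{2s}$. This proves Theorem B. ∎

## References

- [BEG] C. Bowman, J. Enyang, F. M. Goodman, *The cellular second fundamental theorem of invariant theory for classical groups*, arXiv:1610.09009.
- [BW] E. Bodish, H. Wu, *Webs for the quantum orthogonal group*, arXiv:2309.03623.
- [DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).
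- [El] B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.
- [GLR] K. R. Goodearl, T. H. Lenagan, L. Rigal, *The first fundamental theorem of coinvariant theory for the quantum general linear group*, arXiv:math/9910035.
- [HS] I. Heckenberger, A. Schüler, *Symmetrizer and antisymmetrizer of the Birman–Wenzl–Murakami algebras*, arXiv:math/0002170.
- [Hu] J. Hu, *BMW algebra, quantized coordinate algebra and type C Schur–Weyl duality*, arXiv:0708.3009.
- [HX] J. Hu, Z. Xiao, *On tensor spaces for Birman–Murakami–Wenzl algebras*, J. Algebra 324 (2010).
- [HZ] H. Hu, R. Zhang, *Braided symmetric algebras and a first fundamental theorem of invariant theory for* $U_q(G_2)$, arXiv:2505.07211.
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [LZ] G. I. Lehrer, R. B. Zhang, *The Brauer category and invariant theory*, J. Eur. Math. Soc. 17 (2015).
- [LZZ] G. I. Lehrer, H. Zhang, R. B. Zhang, *A quantum analogue of the first fundamental theorem of classical invariant theory*, arXiv:0908.1425.
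- [Mo] H. R. Morton, *A basis for the Birman–Wenzl algebra*, arXiv:1012.3116.
- [MR] A. I. Molev, E. Ragoucy, *Symmetries and invariants of twisted quantum algebras and associated Poisson algebras*, arXiv:math/0701902.
- [RS] H. Rui, L. Song, *Decomposition matrices of Birman–Murakami–Wenzl algebras*, arXiv:1411.3067.
- [RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).
- [St] E. Strickland, *Classical invariant theory for the quantum symplectic group*, Adv. Math. 123 (1996).
- [TW] I. Tuba, H. Wenzl, *On braided tensor categories of type BCD*, J. Reine Angew. Math. 581 (2005).
- [We] H. Wenzl, *Quantum groups and subfactors of type B, C, and D*, Comm. Math. Phys. 133 (1990).
- [Zh] Y. Zhang, *The first and second fundamental theorems of invariant theory for the quantum general linear supergroup*, arXiv:1703.01848.
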